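\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathsf{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}

\title{The Forest Flow at Every Genus and at Fixed Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Massive spinless fermions on random trivalent graphs, or equivalently rooted spanning forests, give a flow from $c=-2$ to $c=0$ two-dimensional gravity. Gorsky, Kazakov, Levkovich-Maslyuk and Mishnyakov computed two condensates and two disc amplitudes of this flow on planar graphs. We solve the flow at every genus. We obtain the double scaled free energy, its string equation, all condensates $\langle\tr\phi^k\rangle$, and the amplitudes with any number of Dirichlet and Neumann boundaries. We then find the partition function at fixed area, with its normalization and an error bound. On the sphere it is a reciprocal Gamma function of the area times the squared mass. It follows that the sizes of the macroscopic trees obey the Poisson--Dirichlet law, which at higher genus is reweighted by an explicit series built from intersection numbers. The same scaling functions arise for graphs with general aperiodic valences.}

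\begin{document}
\maketitle

\section{Introduction}

Matrix models describe several fixed points of $2d$ quantum gravity to all orders in the genus expansion. For pure gravity, $c=0$, the answer is the Painlev\'e I equation \cite{DSL}. For $c=-2$, where a graph is weighted by its number of spanning trees \cite{KKM}, the higher genus amplitudes were found in \cite{KM}. Less is known about flows between fixed points with logarithmic scaling. Planar results exist for the $O(n)$ model \cite{Kostov} and for unrooted spanning forests \cite{CS,BMC,BCS}.

Gorsky, Kazakov, Levkovich-Maslyuk and Mishnyakov \cite{GKLM} weighted each trivalent graph by $\det(\Delta+m^2)$, where $\Delta$ is the graph Laplacian. This determinant counts rooted spanning forests. They reduced the sum to a one-matrix model and found a critical window in which it flows from $c=-2$ to $c=0$. In this window they computed the planar $\langle\tr\phi\rangle$, $\langle\tr\phi^3\rangle$ and two disc amplitudes in terms of the Lambert function. They left open the double scaling limit, its relation to KdV and to moduli space, and the reason why their two condensates nearly coincide. We know of no later work on these questions.

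Here we answer all three, and we also determine what the forest looks like along the flow. Let $\lambda$ be the weight per vertex and $N$ the matrix size. Define $t>1$ by
\begin{equation}\label{lambert}
\frac{\Lambda}{\mu}=t+\log\frac{\nu}{\mu t},\qquad
\Lambda=1-64\lambda^2,\quad \mu=\frac{2\sqrt2}{\pi}m^2,\quad \nu=64\,e^{-\frac23-\sqrt2\pi}.
\end{equation}
This is the Lambert parameter of \cite{GKLM}. Our first result is that for $\mu\to0$ at fixed $t$ and $\hbar^2=2/(N^2\mu^3)$, the singular free energy tends, genus by genus, to $\sum_g\hbar^{2g-2}f_g$, where
\begin{equation}\label{fg}
f_0=-\frac{t^3}{6}+\frac{3t^2}{4}-t,\qquad
f_1=-\frac1{24}\log\Big(1-\frac1t\Big),\qquad
f_{g\ge2}=t^{1-g}\sum_{p=1}^{3g-3}\frac{c_{g,p}}{(t-1)^{2g-2+p}} .
\end{equation}
The coefficients are finite sums of Witten--Kontsevich intersection numbers,
\begin{equation}
c_{g,p}=\frac1{p!}\sum_{\substack{k_1,\dots,k_p\ge2\\ \sum(k_i-1)=3g-3}}\langle\tau_{k_1}\cdots\tau_{k_p}\rangle_g\prod_{i}(k_i-1)!\ .
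\end{equation}
All condensates follow from the single formula \eqref{onept}, and all boundary amplitudes from \eqref{loops}. The scaling functions of \cite{GKLM} are their simplest planar cases.

Our second result concerns the sum $Z_{g,n}$ over genus $g$ graphs with exactly $2n$ vertices. Put $\theta=\mu n$. Uniformly for $\theta$ in compact subsets of $\mathbb C$,
\begin{equation}\label{main}
Z_{g,n}=2^{g-1}\,64^n\,n^{3g-4}\,(\nu n)^{\theta}\Big[\Z_g(\theta)+O\Big(\frac{\log^2n}{n}\Big)\Big],
\qquad \Z_0(\theta)=\frac1{\Gamma(\theta)} .
\end{equation}
The entire functions $\Z_{g\ge1}$ are given in \eqref{Z1} and \eqref{Zg}.

Our third result is the law of the forest. On the sphere, the fractions of the area covered by the trees converge to the Poisson--Dirichlet distribution ${\rm PD}(\theta)$. At genus $g$ the limit has an explicit density with respect to ${\rm PD}(\theta)$.

Our tools are the moment expansion of the one-matrix model \cite{ACKM,Eynard,Ebook}, the Witten--Kontsevich theorem \cite{WK,IZ}, and the Hankel contour method of Flajolet and Odlyzko \cite{FS}. The closest earlier all-genus work is \cite{ACM}, which derives string equations of infinite order for non-polynomial potentials tuned to multicritical points. Singularity analysis of endpoint equations was carried out for unrooted planar forests, at fixed weight per tree, in \cite{BMC}. The link between logarithmic singularities and ${\rm PD}(\theta)$ is classical for permutations and similar structures \cite{ABT}. The additional difficulty here is that the mass tends to zero with the area, so the estimates must be uniform as the eigenvalue support meets a branch point of the potential.

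Section~\ref{sec:def} defines the model and section~\ref{sec:sol} recalls its exact solution. Section~\ref{sec:win} evaluates that solution in the critical window. Sections~\ref{sec:ds}, \ref{sec:bd} and \ref{sec:area} treat the double scaling limit, boundaries and fixed area. The appendices prove the two analytic statements that we use.

\section{Definition of the model}
\label{sec:def}

Let $G$ run over connected trivalent ribbon graphs of genus $g$ with $2n$ vertices, with loops and multiple edges allowed. Let $\Delta\ge0$ be the Laplacian of $G$, and set
\begin{equation}
Z_{g,n}=\sum_G\frac{\det(\Delta+m^2)}{|{\rm Aut}\,G|},\qquad \F_g=\sum_n\lambda^{2n}Z_{g,n}.
\end{equation}
By the matrix-forest theorem, the determinant is a sum over spanning forests in which each tree has one marked vertex and weight $m^2$. Contracting the trees preserves the genus. The representation found in \cite{GKLM} therefore holds at all genera:
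\begin{equation}
\sum_gN^{2-2g}\F_g=\log\Big\langle\exp\Big(\frac{N\lambda m^2}{3}\tr\phi^3\Big)\Big\rangle,\qquad \phi=\frac{1-\sqrt{1-4\lambda X}}{2\lambda}.
\end{equation}
Here the average is a formal one with weight $e^{-N\tr X^2/2}$. We use the variables
\begin{equation}
x=4\lambda X,\quad s=\sqrt{1-x},\quad \varphi=2\lambda\phi=1-s,\quad T=16\lambda^2,\quad z=4T=1-\Lambda .
\end{equation}
The matrix weight becomes $e^{-\frac NT\tr V(x)}$, with
\begin{equation}\label{wk}
V'(x)=x-W(x),\qquad W=m^2w_3,\qquad w_k=\frac2k\,\p_x\varphi^k=\frac{(1-s)^{k-1}}{s}.
\end{equation}

To treat all observables together we enlarge the family of potentials. Call $w$ \emph{admissible} if it is analytic in a slit disc $\{|x|<1+\delta_0\}\setminus[1,\infty)$ and satisfies $\p_x(w-1/s)=O(1/|s|)$ there. Every $w_k$ is admissible. We take a finite sum of admissible functions,
\begin{equation}\label{W}
W(x)=\frac{\pi}{2\sqrt2\,n}\sum_i\theta_i\,q_i^{-1}w^{(i)}(q_ix),\qquad q_i=e^{-\sigma_i/2n},\qquad \theta=\sum_i\theta_i .
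\end{equation}
Here $n$ is a large parameter, while $\theta_i\in\mathbb C$ and $\sigma_i\ge0$ stay bounded. All estimates below are uniform in $\theta_i$ and $\sigma_i$, at fixed genus. The original model has a single term, with $w=w_3$, $\sigma=0$ and $\theta=\mu n$.

\section{Solution of the matrix model at arbitrary genus}
\label{sec:sol}

We recall the solution of the formal one-cut model \cite{ACKM,Ebook}. Write the endpoints of the cut as $a=S+2\sqrt R$ and $b=S-2\sqrt R$. Put $d=a-b$ and define
\begin{equation}
\A f=\frac1\pi\int_0^\pi f(S+2\sqrt R\cos\psi)\,d\psi=\frac1\pi\int_b^a\frac{f(x)\,dx}{\sqrt{(a-x)(x-b)}} .
\end{equation}
The endpoint conditions $\A V'=0$ and $\A[xV']=2T$ read
\begin{equation}\label{ends}
S=\A W,\qquad 4R=z+2\A[(x-S)W].
\end{equation}
The moments of \cite{ACKM} are given by
\begin{equation}\label{mom}
(2k-1)!!\,M_k=2^k\p_a^k\,\A V',\qquad (2k-1)!!\,J_k=2^k\p_b^k\,\A V' .
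\end{equation}
The sphere and the torus are determined by
\begin{equation}\label{F01}
\p_z^2(z^2\F_0)=\log\frac RT,\qquad \F_1=-\frac1{24}\log\Big(M_1J_1\frac{R^2}{T^2}\Big).
\end{equation}
For $g\ge2$, up to an additive constant, $\F_g$ is $T^{2g-2}$ times a universal polynomial in $M_{k\ge2}$, $J_{k\ge2}$, $1/M_1$, $1/J_1$ and $1/d$. Assign weight $k-1$ to $M_k$ and weight zero to the other variables. Then
\begin{equation}\label{top}
\F_g=\Big(\frac{T^2}{M_1^2d}\Big)^{g-1}\sum_p\frac1{p!}\sum_{k_i\ge2}\langle\tau_{k_1}\cdots\tau_{k_p}\rangle_g\prod_{i=1}^p\frac{-(2k_i-1)!!\,M_{k_i}}{M_1}
+(\text{weight}\le3g-4).
\end{equation}
The displayed terms have weight $3g-3$.

One point in \eqref{top} needs a comment. Reference \cite{ACKM} isolates the displayed terms in a limit with $M_1\to0$, which would also hide any term of weight $3g-3$ containing $1/J_1$. Our $M_1$ stays finite, so we need to know that no such term exists.

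By the main theorem of \cite{Eynard}, the genus $g$ free energy is an integral over stable curves whose components are coloured $a$ or $b$. The nodes contribute factors depending only on $d$. The $J_k$ occur only on components of colour $b$. The $M_k$ occur only on components of colour $a$, where a coefficient of weight $j$ multiplies Mumford classes of degree at least $j$. A stratum with $e$ nodes has dimension $3g-3-e$. Weight $3g-3$ therefore requires one smooth component of colour $a$, and no $J_k$ appears.

\section{The critical window}
\label{sec:win}

\subsection{Endpoints}

We measure the distance from the endpoint $a$ to the branch point $x=1$ by
\begin{equation}
a=1-\frac{t}{2n}.
\end{equation}
Let $\A_0$ be the average over $[-1,1]$, and define
\begin{equation}\label{I}
\beta[w]=\frac{\pi}{\sqrt2}\,\A_0\Big[(1+x)w-\frac2s\Big],\qquad
I(t)=\sum_i\theta_i\Big(\log\frac{64n}{t+\sigma_i}+\beta[w^{(i)}]\Big).
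\end{equation}
For $\beta_k=\beta[w_k]$ this gives
\begin{equation}\label{beta}
\beta_k=\sqrt2\int_0^{\sqrt2}\frac{(2-s^2)(1-s)^{k-1}-2}{s\sqrt{2-s^2}}\,ds,\qquad \beta_1=-2,\qquad \beta_3=-\frac23-\sqrt2\pi .
\end{equation}
In particular $\nu=64e^{\beta_3}$.

Fix any $\epsilon>0$ and a small $r_0>0$. Appendix~\ref{app:edge} shows that for $\epsilon\le|t|\le r_0n$, $|\arg t|\le4\pi/5$ and $|1+b|\le r_0$,
\begin{equation}\label{est}
2n\,\A[(1+x)W]=I(t)+O(\mathcal E),\qquad 2n\,\A[(1-x)W]=\kappa+O(\mathcal E).
\end{equation}
Here $\mathcal E=(|t|/n+|1+b|)\log n$, and the constant $\kappa$ is linear in the $\theta_i$. In particular, $\A W$ and $\A[xW]$ are $O(\log n/n)$.

Consider a solution of \eqref{ends} in the smaller region $2\epsilon\le|t|\le r_0n/2$, $|\arg t|\le3\pi/4$, $|1+b|\le r_0/2$. Then $S=O(\log n/n)$. Since $b=2S-a$, we get $\mathcal E=O(|t|\log^2n/n)$. Substituting $4R=(a-S)^2$ in \eqref{ends} gives the exact relation
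\begin{equation}
n\Lambda=t+2n\,\A[(1+x)W]-\frac{t^2}{4n}-tS-3nS^2 .
\end{equation}
Hence
\begin{equation}\label{state}
n\Lambda=t+I(t)+O(\eta),\qquad \eta=\frac{|t|^2\log^2n}{n}.
\end{equation}

\subsection{Free energies}

Set $I_k=(-\p_t)^kI=(k-1)!\sum_i\theta_i(t+\sigma_i)^{-k}$. Adding the two estimates \eqref{est} gives $4n\A W=I+\kappa+O(\mathcal E)$. We differentiate this with Cauchy's formula, on a circle of radius proportional to $|t|$ for $t$ and of fixed radius for $b$. Since $\p_a=-2n\p_t$, equation \eqref{mom} becomes
\begin{equation}\label{momest}
\begin{aligned}
(2k-1)!!\,M_k&=\delta_{k1}-(4n)^{k-1}\Big[I_k+O\Big(|t|^{1-k}\frac{\log^2n}{n}\Big)\Big],\\
J_k&=\delta_{k1}+O\Big(\frac{\log n}{n}\Big).
\end{aligned}
\end{equation}
Also $d-2$ and $T-\frac14$ are $O((|t|+\log n)/n)$.

Suppose that $1-I_1$ stays away from zero. A monomial of weight $j$ is then $O(n^j)$, so only the displayed part of \eqref{top} contributes at leading order. Its prefactor is $(T^2(4n)^3/d)^{g-1}\simeq(2n^3)^{g-1}$. Together with \eqref{F01}, this gives for all $g\ge1$
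\begin{equation}\label{master}
\F_g=(2n^3)^{g-1}\big(f_g[I]+O(\eta)\big),
\end{equation}
where
\begin{equation}\label{fI}
f_1[I]=-\frac1{24}\log(1-I_1),\qquad
f_{g\ge2}[I]=\sum_p\frac1{p!}\sum_{k_i\ge2}\frac{\langle\tau_{k_1}\cdots\tau_{k_p}\rangle_g\,I_{k_1}\cdots I_{k_p}}{(1-I_1)^{2g-2+p}} .
\end{equation}

On the sphere, \eqref{ends} gives $n\log(R/T)=2n\A[xW]+O(\eta)$. Subtracting the two estimates \eqref{est} and using \eqref{state}, we find
\begin{equation}\label{sphere}
n\,\p_z^2(z^2\F_0)=\tfrac12\,(n\Lambda-\kappa-t)+O(\eta).
\end{equation}
Define $f_0[I]$ by $\p^2f_0/\p(n\Lambda)^2=-t$. For bounded $t$, two integrations show that \eqref{master} also holds for $g=0$, up to a cubic polynomial in $\Lambda$ divided by $(1-\Lambda)^2$. We drop this regular term when we speak of singular parts.

\subsection{The physical branch}

We must still know that these formulas describe the sum over graphs, and not another solution of \eqref{ends}. Write
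\begin{equation}
z=n^{-\theta/n}\,\zeta,\qquad \omega=n(1-\zeta),
\end{equation}
and consider the domain
\begin{equation}\label{D}
\mathcal D=\{\zeta:\ |\zeta|\le1+\delta_1,\quad |\arg\omega|\le2\pi/3,\quad |\omega|\ge L\}.
\end{equation}
Appendix~\ref{app:cont} proves the following for small $\delta_1$, large $L$ and all large $n$. The power series $\log(R/T)$ and $\F_{g\ge1}$ continue analytically to $\mathcal D$, and they are bounded on $\p\mathcal D$ by a power of $n$. In the part of $\mathcal D$ within a fixed small distance of $\zeta=1$ we have $|t-\omega|\le|\omega|/10$, and \eqref{state}, \eqref{master} and \eqref{sphere} apply.

\section{The double scaling limit}
\label{sec:ds}

\subsection{Free energy}

Take the original model and choose $n=1/\mu$, so that $\theta=1$. In the limit, \eqref{state} becomes \eqref{lambert}. Equivalently,
\begin{equation}\label{J}
\J\equiv\frac\Lambda\mu-\beta_3=t-\log\frac{\mu t}{64}.
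\end{equation}
The variables $t$ and $\J$ are those of \cite{GKLM}, whose $\mu$ is our $\mu/64$.

The domain $\mathcal D$ reaches only large $t$, so we continue further using $t$ as the coordinate. For bounded $t$, the equation $b=-a+2\A W$ has a unique solution near $-1$. Indeed, $\A W=O(\log n/n)$ on a fixed disc in $b$, so the right side is a contraction. The second equation in \eqref{ends} then defines $\Lambda(t)$, which obeys \eqref{state}.

The function $t-\log t$ is univalent on ${\rm Re}\,t>1$, since its derivative has positive real part. So $\Lambda(t)$ is invertible on any compact part of this half-plane once $\mu$ is small. By uniqueness of $b$, this solution agrees at large $t$ with the one in $\mathcal D$, and it is therefore the physical branch.

Now insert $I_k=(k-1)!/t^k$ in \eqref{fI}, and integrate $\p_\J^2f_0=-t$ using $d\J=(1-1/t)\,dt$. Locally uniformly in $t>1$, we obtain
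\begin{equation}\label{dsl}
N^{2-2g}\F_g=\hbar^{2g-2}\big[f_g(t)+O(\mu\log^2\mu)\big],
\end{equation}
with $f_g$ as in \eqref{fg}. For $g=0$ this is the singular part.

For example, the values $\langle\tau_4\rangle_2=\frac1{1152}$, $\langle\tau_2\tau_3\rangle_2=\frac{29}{5760}$ and $\langle\tau_2^3\rangle_2=\frac7{240}$ give
\begin{equation}
f_2=\frac1t\left[\frac1{192\,(t-1)^3}+\frac{29}{2880\,(t-1)^4}+\frac7{1440\,(t-1)^5}\right].
\end{equation}

\subsection{KdV times and the string equation}

Let $F(\mathsf t_0,\mathsf t_1,\dots)$ be the Witten--Kontsevich free energy. By the Itzykson--Zuber formula \cite{IZ}, its genus $g\ge1$ part is \eqref{fI} with $I_k=\sum_j\mathsf t_{k+j}u^j/j!$. Here $u$ solves $u=\sum_j\mathsf t_ju^j/j!$ and equals the second $\mathsf t_0$-derivative of the genus zero part. Fix $t_*>1$ and choose
\begin{equation}\label{times}
\mathsf t_0=\J(t_*)-\J,\qquad \mathsf t_k=\frac{(k-1)!}{t_*^k}\quad(k\ge1).
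\end{equation}
Then $u=t_*-t$ and $I_k=(k-1)!/t^k$. Thus $f=\sum_g\hbar^{2g-2}f_g$ is the logarithm of the Witten--Kontsevich tau function at the times \eqref{times}, up to a quadratic polynomial in $\J$.

The function $U=\hbar^2\p_{\mathsf t_0}^2F$ satisfies $U=\mathsf t_0+\sum_{k\ge1}\mathsf t_k\mathcal R_k[U]$ \cite{WK}, where $\mathcal R_k=U^k/k!+\dots$ are the Gelfand--Dikii polynomials. Let $D_j$ be the part of $\mathcal R_j$ that contains no undifferentiated $U$. Thus $D_0=1$, $D_1=0$, $D_2=\hbar^2U''/12$ and $D_3=\hbar^2U'^2/24+\hbar^4U''''/240$.

The identity $\p\mathcal R_k/\p U=\mathcal R_{k-1}$ gives $\mathcal R_k=\sum_jD_jU^{k-j}/(k-j)!$, so the sum over $k$ can be performed. For $v=t_*-U=-\hbar^2\p_\J^2f$ we find
\begin{equation}\label{string}
\begin{aligned}
\J&=v-\log\frac{\mu v}{64}+\sum_{j\ge2}\frac{(j-1)!}{v^j}D_j[-v]\\
&=v-\log\frac{\mu v}{64}+\frac{\hbar^2}{12}\Big(\frac{v'^2}{v^3}-\frac{v''}{v^2}\Big)+O(\hbar^4),
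\end{aligned}
\end{equation}
where primes denote $\p_\J$. This is the all-genus form of the Lambert equation. Each order in $\hbar$ has finitely many terms.

\subsection{All one-point functions}

To insert $\tr\varphi^k$, add to \eqref{W} a term $w_k$ with coefficient $\delta$ and $\sigma=0$. By \eqref{wk}, $\p_\delta$ inserts $\frac{\pi N}{\sqrt2\,knT}\tr\varphi^k$. The source changes the limiting formulas in two ways. It replaces $f_g(t)$ by $\theta^{3-3g}f_g(t/\theta)$ with $\theta=1+\delta$. At fixed $\Lambda$ it also shifts $t$, and \eqref{state} gives at $\delta=0$
\begin{equation}
\p_\delta t=-(\J-t+\beta_k)\frac{dt}{d\J}.
\end{equation}
We may differentiate \eqref{master} by Cauchy's formula on the circle $|\delta|=c/\log n$. For small $c$ the point $t$ stays in a compact part of ${\rm Re}\,t>1$ on this circle. Using $t\p_t=(t-1)\p_\J$, we obtain for every $k\ge1$
\begin{equation}\label{onept}
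\frac1N\langle\tr\varphi^k\rangle_{\rm sing}=\frac{\sqrt2\,k\,\mu^2}{8\pi}\sum_g\hbar^{2g}\Big[(3-3g)f_g-(\J+\beta_k-1)\,\p_\J f_g+O(\mu|\log\mu|^3)\Big].
\end{equation}
For $\tr\phi^k$ the result is multiplied by $4^k$.

At $g=0$ the bracket equals
\begin{equation}\label{onept0}
\tfrac14\big[\,2(\J+\beta_k+2)(t^2-2t)+3t^2-2t^3\,\big].
\end{equation}
This explains the coincidence noticed in \cite{GKLM} and extends it to all $k$ and $g$. A source can only renormalize $\mu$ and $\Lambda$. Every $\tr\phi^k$ is therefore a combination of the mass operator and the area operator, and $\beta_k$ fixes the mixing.

For $k=1$ the shift $\beta_1+2$ vanishes, and we recover the result of \cite{GKLM} with its normalization. For $k=3$ our shift is $\frac43-\sqrt2\pi$, while the final formula of \cite{GKLM} has six times this value. This appears to be a misprint there. If one eliminates the logarithm from their preceding, unsimplified expression and normalizes the cubic term to $-2t^3$, the coefficient of $t^2$ is $2\J+\frac{17}3-2\sqrt2\pi$, in agreement with \eqref{onept0}.

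\subsection{Limiting regimes}

Near $t=1$ we have $\J-\J_c\simeq(t-1)^2/2$. For $g\ge2$ the term $p=3g-3$ dominates \eqref{fg}:
\begin{equation}
f_g\simeq\frac{\langle\tau_2^{3g-3}\rangle_g}{(3g-3)!}\,\big[2(\J-\J_c)\big]^{\frac52(1-g)} .
\end{equation}
This is the Painlev\'e I expansion of pure gravity, written in terms of intersection numbers \cite{IZ}.

For $t\to\infty$ the term $p=1$ dominates. With $\langle\tau_{3g-2}\rangle_g=1/(24^gg!)$ we get
\begin{equation}
\F_g\simeq\frac{(3g-3)!}{2\cdot12^g\,g!}\,\mu\,(\mu t)^{2-3g}.
\end{equation}
The combination $\mu t$ is the shifted cosmological constant, and the single extra factor of $\mu$ is the fermion zero mode. This is the $c=-2$ scaling of \cite{KM}.

\section{Surfaces with boundaries}
\label{sec:bd}

We keep $n=1/\mu$. Following \cite{GKLM}, we call boundaries made of $X$ Neumann and boundaries made of $\phi$ Dirichlet. They are created by the traces of
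\begin{equation}
\mathcal O_{\rm N}=-\log\Big(1+\frac{\xi}{2n}-x\Big),\qquad
\mathcal O_{\rm D}=-\log\Big(1+\frac{\rho}{\sqrt{2n}}-\varphi\Big),\qquad \xi,\rho>0 .
\end{equation}
Derivatives in $\xi$ and $\rho$ give the two resolvents.

Both operators satisfy $\mathcal O'(x)=O(1/|1-x|)$. Hence $\A[(1-x)\mathcal O']=O(1)$. For the same reason, in $\A\mathcal O'$ we may replace $x-b$ by $2$ and extend the integral to $-\infty$, at a cost $O(1+\sqrt n\,|1+b|)$. The substitution $1-x=(t/2n)\cosh^2\psi$ then gives $\A\mathcal O'\simeq\sqrt n\,B(t)$, with
\begin{equation}
B_{\rm N}=\frac1{\sqrt{t+\xi}},\qquad
B_{\rm D}=\frac1\pi\int_0^\infty\frac{d\psi}{\rho+\sqrt t\cosh\psi}=\frac{\arccos(\rho/\sqrt t)}{\pi\sqrt{t-\rho^2}} .
\end{equation}

Now add $\sum_j\alpha_j\mathcal O_j'/(4n^{3/2})$ to $W$. For bounded $t$, the estimates \eqref{est} remain true with $I$ replaced by $I+\sum_j\alpha_jB_j$ and with $\mathcal E$ increased by $n^{-1/2}$. The derivation of \eqref{master} used nothing else about $W$. Derivatives at $\alpha=0$ only involve the unperturbed branch. Cauchy's formula in the $\alpha_j$ therefore gives
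\begin{equation}\label{loops}
\Big\langle\prod_{j=1}^p\tr\mathcal O_j\Big\rangle_{\rm conn}
=2^{-p/2}\sum_g\hbar^{2g-2+p}\Big(\p_{\alpha_1}\cdots\p_{\alpha_p}f_g\Big[I+\sum_j\alpha_jB_j\Big]\Big|_{\alpha=0}+O(\sqrt\mu)\Big).
\end{equation}
The derivatives are taken at fixed $n\Lambda=t+I+\sum_j\alpha_jB_j$. At $g=0$ the formula gives the singular part in $\Lambda$.

As a check, consider the disc. From $\p_\J^2f_0=-t$ we get $\p_\J\p_\alpha f_0=\int B\,dt$. One more integration gives
\begin{equation}
\begin{aligned}
\p_\xi\p_\alpha f_0&=2\sqrt{t+\xi}+\frac2{\sqrt\xi}\,{\rm arccosh}\sqrt{1+\xi/t}\,,\\
\p_\rho\p_\alpha f_0&=-\frac2\pi\Big(2\rho\sqrt{t-\rho^2}-\arccos\frac\rho{\sqrt t}\Big)\arccos\frac\rho{\sqrt t}\,,
\end{aligned}
\end{equation}
up to integration constants and terms polynomial in $\rho$. After rescaling, these are the two disc amplitudes of \cite{GKLM}.

\section{The flow at fixed area}
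\label{sec:area}

\subsection{Partition function}

From now on $2n$ is the number of vertices. In \eqref{W} take all $w^{(i)}=w_3$ and $\theta_i=\theta c_i$, with $\sum_ic_i=1$. A tree with $j$ vertices corresponds to the term $x^{j+1}$ of $w_3$. Its weight is therefore multiplied by $h(j/2n)$, where
\begin{equation}\label{h}
h(y)=\sum_ic_i\,e^{-\sigma_iy}.
\end{equation}
Call the resulting partition function $Z_{g,n}[h]$. For $g\ge1$,
\begin{equation}\label{cauchy}
Z_{g,n}[h]=64^n\,n^\theta\oint_{\p\mathcal D}\frac{d\zeta}{2\pi i}\,\frac{\F_g}{\zeta^{n+1}} .
\end{equation}

On the part of $\p\mathcal D$ where $|\omega|>\log^2n$ we have $|\zeta|^{-n}\le e^{-c\log^2n}$. Since $\F_g$ is polynomially bounded, this part is negligible. On the remainder, $\zeta^{-n-1}=e^\omega(1+O(|\omega|^2/n))$ and $n\Lambda=\omega+\theta\log n+O(\eta)$. So \eqref{state} says that, up to $O(\eta)$,
\begin{equation}\label{omega}
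\omega=t+\theta\log\nu-\sum_i\theta_i\log(t+\sigma_i).
\end{equation}
For large $L$ the derivative $d\omega/dt=1-I_1$ is close to $1$ along the contour. We may thus replace $t$ by the exact solution of \eqref{omega}, which changes $f_g[I]$ by $O(\eta)$. Since $e^\omega$ decays exponentially on the two rays, all errors integrate to $O(\log^2n/n)$. The contour integral in \eqref{cauchy} is therefore
\begin{equation}
\frac{(2n^3)^{g-1}}{n}\Big[\int\frac{d\omega}{2\pi i}\,e^\omega f_g[I]+O\Big(\frac{\log^2n}n\Big)\Big].
\end{equation}

For $g=0$ we apply the same argument to $\p_z^2(z^2\F_0)$, whose coefficients are $(n+1)(n+2)\,64^{-n}Z_{0,n}[h]$. In \eqref{sphere}, the part that is polynomial in $\omega$ integrates to zero. The remaining part is $-\int t\,e^\omega d\omega=\int e^\omega dt$.

Finally we change variables from $\omega$ to $t$, which removes the Lambert function. This proves \eqref{main}, for any $h$ of the form \eqref{h}, with
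\begin{equation}\label{hankel}
\Z_g[h]=\int_{\mathcal H}\frac{dt}{2\pi i}\,e^t\prod_i(t+\sigma_i)^{-\theta_i}\,Q_g,\qquad Q_0=1,\quad Q_{g\ge1}=(1-I_1)f_g[I].
\end{equation}
Here $\mathcal H$ is a Hankel contour around the negative axis, wide enough that $|I_1|\le\frac12$ on it.

For $h=1$ we expand in $I_1=\theta/t$ and use $\int_{\mathcal H}e^tt^{-u}\,dt=2\pi i/\Gamma(u)$. We find $\Z_0=1/\Gamma(\theta)$ and
\begin{align}
\Z_1(\theta)&=\frac1{24}\Big[\frac1{\Gamma(\theta)}-\sum_{j\ge2}\frac{\theta^j}{j(j-1)\,\Gamma(\theta+j)}\Big],\label{Z1}\\
\Z_{g\ge2}(\theta)&=\sum_{p=1}^{3g-3}c_{g,p}\,\theta^p\,\frac{{}_1F_1(2g-3+p;\ \theta+3g-3+p;\ \theta)}{\Gamma(\theta+3g-3+p)} .\label{Zg}
\end{align}
All these functions are positive for $\theta>0$. For $g=1$ this follows from $\theta^j\Gamma(\theta)<\Gamma(\theta+j)$ for $j\ge2$ and $\sum_{j\ge2}\frac1{j(j-1)}=1$.

\subsection{Limiting regimes}

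As $\theta\to0$ we have $\Z_g\simeq\theta/(24^gg!)$, which can be checked by direct counting. The coefficient of $m^2$ in $Z_{g,n}$ is $\frac{2n}{2n+2}C_{2n}\,\varepsilon_g(n+1)$. Here $C_j$ is the Catalan number, and $\varepsilon_g(j)\simeq C_j\,j^{3g}/(12^gg!)$ counts genus $g$ pairings of $2j$ leaves \cite{HZ}. The term of order $m^2$ is thus asymptotic to
\begin{equation}
\frac\theta2\,\frac{64^n\,n^{3g-4}}{12^g\,g!}.
\end{equation}
This agrees with \eqref{main} at every genus.

For large $\theta=\mu n$, Stirling's formula gives
\begin{equation}
n^{-4}\frac{(\nu n)^\theta}{\Gamma(\theta)}\simeq\sqrt{\frac{\mu}{2\pi}}\;n^{-7/2}\,e^{n\Lambda_c},\qquad \Lambda_c=\mu\Big(1+\log\frac\nu\mu\Big).
\end{equation}
The exponent $7/2$ is that of pure gravity, and $\Lambda_c$ is the value of \eqref{lambert} at $t=1$.

\subsection{The sizes and the number of the trees}

Fix $\theta>0$. Sample a genus $g$ graph with $2n$ vertices, together with a rooted forest, with probability proportional to its contribution to $Z_{g,n}$. Let $\mathbf y=(y_1\ge y_2\ge\dots)$ be the tree sizes divided by $2n$. For $\mathbf k=(k_1,\dots,k_p)$ put
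\begin{equation}
\mathsf m_{\mathbf k}(\mathbf y)=\sum_{j_1,\dots,j_p\ \rm distinct}y_{j_1}^{k_1}\cdots y_{j_p}^{k_p}.
\end{equation}
Expand $Q_g$ as a power series in the $I_k$, replace each monomial $I_{k_1}\cdots I_{k_p}$ by $\mathsf m_{\mathbf k}$, and call the result $\mathcal K_g(\mathbf y)$. For example, with $e_j$ the elementary symmetric functions,
\begin{equation}
\mathcal K_0=1,\qquad \mathcal K_1=\frac1{24}\Big[1-\sum_{j\ge2}(j-2)!\,e_j(\mathbf y)\Big].
\end{equation}
We claim that, as $n\to\infty$,
\begin{equation}\label{law}
\text{Law}(\mathbf y)\ \longrightarrow\ \frac{\mathcal K_g(\mathbf y)}{\Gamma(\theta)\,\Z_g(\theta)}\;{\rm PD}(\theta)(d\mathbf y).
\end{equation}

To prove this, take a Poisson process $\{Y_j\}$ on $(0,\infty)$ with intensity $\theta e^{-ty}dy/y$, where $t$ is large and positive. Its sum $Y$ has density $t^\theta Y^{\theta-1}e^{-tY}/\Gamma(\theta)$. The ordered ratios $Y_j/Y$ are independent of $Y$ and have the law ${\rm PD}(\theta)$ \cite{Kingman}. For $h$ as in \eqref{h},
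\begin{equation}
\E\prod_jh(Y_j)=\exp\Big(\theta\int_0^\infty(h-1)\,e^{-ty}\frac{dy}y\Big)=t^\theta\prod_i(t+\sigma_i)^{-\theta_i}.
\end{equation}
By the Mecke formula, each distinct marked point with weight $Y_j^k$ multiplies this by $\theta\int_0^\infty y^{k-1}h(y)e^{-ty}dy=I_k$. Conditioning on $Y$ and writing $|\mathbf k|=\sum_ik_i$, we get
\begin{equation}
I_{k_1}\cdots I_{k_p}\prod_i(t+\sigma_i)^{-\theta_i}
=\int_0^\infty dY\,e^{-tY}\,\frac{Y^{\theta-1+|\mathbf k|}}{\Gamma(\theta)}\;\E_{\rm PD}\Big[\mathsf m_{\mathbf k}(\mathbf y)\prod_jh(Yy_j)\Big].
\end{equation}

The Hankel integral \eqref{hankel} inverts this Laplace transform at $Y=1$. We may sum over monomials on both sides. On the left the series converges uniformly on $\mathcal H$. On the right $\prod_jh(y_j)$ is bounded, and
\begin{equation}
\E_{\rm PD}\,\mathsf m_{\mathbf k}=\frac{\theta^p\,\Gamma(\theta)}{\Gamma(\theta+|\mathbf k|)}\prod_i(k_i-1)!
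\end{equation}
decays factorially in the power of $I_1$. Hence $\Gamma(\theta)\Z_g[h]=\E_{\rm PD}[\mathcal K_g\prod_jh(y_j)]$. In the forest model, on the other hand,
\begin{equation}
\E\prod_jh(y_j)=\frac{Z_{g,n}[h]}{Z_{g,n}}\ \longrightarrow\ \frac{\Z_g[h]}{\Z_g(\theta)} .
\end{equation}
So \eqref{law} holds when tested on the functions $\prod_jh(y_j)$.

These test functions suffice. Restrict to real $h$ with $h(y)=1+O(y^2)$. Since $y_j\le1/j$, the products are continuous on the compact space $\{y_1\ge y_2\ge\dots\ge0,\ \sum_jy_j\le1\}$ with the product topology. They include the constant $1$ and are closed under multiplication. They also separate points, because the choices $h=1+c(1-e^{-y})^k$ determine $\sum_j(1-e^{-y_j})^k$ for all $k\ge2$. The Stone--Weierstrass theorem now gives \eqref{law}.

As an example, two uniformly chosen vertices of a planar graph lie in the same tree with limiting probability $\E_{\rm PD}\,\mathsf m_{(2)}=1/(1+\theta)$. This quantity falls from $1$ at the $c=-2$ end of the flow to $0$ at the $c=0$ end.

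The number $\mathcal N$ of trees is conjugate to $m^2$. So \eqref{main} gives, locally uniformly in $u\in\mathbb C$,
\begin{equation}
\E\,u^{\mathcal N}=(\nu n)^{\theta(u-1)}\Big[\frac{\Z_g(u\theta)}{\Z_g(\theta)}+o(1)\Big].
\end{equation}
Setting $u=e^{iy/\sqrt{\theta\log n}}$ shows that $(\mathcal N-\theta\log n)/\sqrt{\theta\log n}$ tends to a standard Gaussian.

\subsection{The Laplacian at $c=-2$}

Equation \eqref{main} also gives spectral information at the fixed point itself. Weight planar trivalent graphs with $2n$ vertices by their number of spanning trees, and let $E_j$ be the nonzero eigenvalues of $\Delta$. Both $Z_{0,n}$ and $\Z_0$ vanish at $\theta=0$. By the maximum principle we may divide \eqref{main} by $\theta$ without changing the error. With Kirchhoff's theorem this gives
\begin{equation}\label{char}
\E\prod_j\Big(1+\frac{\pi\theta}{2\sqrt2\,nE_j}\Big)=(\nu n)^\theta\Big[\frac1{\Gamma(1+\theta)}+O\Big(\frac{\log^2n}n\Big)\Big].
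\end{equation}
By Hurwitz's theorem, the lowest zeros of the averaged characteristic polynomial $\E\det(\Delta-E)$ are asymptotically equally spaced, with spacing $\pi/(2\sqrt2\,n)$. The derivative of \eqref{char} at $\theta=0$ gives
\begin{equation}
\E\sum_j\frac1{E_j}=\frac{2\sqrt2}\pi\,n\,\big(\log(\nu n)+\gamma_E\big)+O(\log^2n),
\end{equation}
where $\gamma_E$ is Euler's constant.

\subsection{Other valences}

Allow a finite set of valences $q\ge3$ with weights $g_q\lambda^{q-2}$, $g_q>0$. Assume that the numbers $q-2$ have greatest common divisor $1$. Measure the size of a graph or a tree by the sum of $q-2$ over its vertices.

Put $P(\phi)=\sum_qg_q\phi^q/q$. At $\lambda=1$ the trees are generated by $X=\phi-P'(\phi)$, and the interaction is $m^2\tr P(\phi)$. Define $\phi_c>0$ by $P''(\phi_c)=1$, and let $X_c=\phi_c-P'(\phi_c)$. By aperiodicity, $X_c$ is the only dominant singularity of the algebraic function $\phi(X)$, and it is a square root branch point \cite{FS}. Taking $T=\lambda^2/X_c^2$ and $\phi=\phi(X_cx)$, we get
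\begin{equation}
W=\frac{m^2P'(\phi)}{X_c\,(1-P''(\phi))}=m^2C\,w,\qquad C=\frac{P'(\phi_c)}{X_c\sqrt{2X_cP'''(\phi_c)}},
\end{equation}
with $w$ admissible.

Our estimates used only admissibility. So \eqref{dsl}, \eqref{main} and \eqref{law} hold with the same functions $f_g$, $\Z_g$ and $\mathcal K_g$. Only the constants change: $\mu=2\sqrt2\,Cm^2/\pi$, $\nu=64e^{\beta[w]}$, $\Lambda=1-4\lambda^2/X_c^2$, and $64^n$ becomes $(4/X_c^2)^n$.

\section{Conclusion}

We have solved the flow of \cite{GKLM} at every order of the genus expansion. At fixed cosmological constant it is topological gravity at the times \eqref{times}, with the string equation \eqref{string}. Local operators and boundaries of both types are deformations of the single function $I(t)$. At fixed area the planar partition function is $1/\Gamma(\theta)$. The trees divide the sphere according to the same law as the cycles of an Ewens random permutation \cite{ABT}.

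\section{Further directions}

Our statements hold genus by genus. We have not constructed a non-perturbative solution of \eqref{string}, and the instanton corrections along the flow remain to be found.

We have also worked entirely on the lattice. Recent work relates tree-weighted maps and their random walks to $\sqrt2$-Liouville quantum gravity \cite{Holden,clock}, and a Weyl law is known for Liouville surfaces \cite{BW}. This suggests that $1/\Gamma(1+\theta)$ is the expectation of a renormalized massive determinant on the unit area quantum sphere. It would be interesting to derive this in the continuum.

\appendix

\section{Averages near the branch point}
\label{app:edge}

We prove \eqref{est}. Let $|1-a|$ and $|1+b|$ be small, with $|\arg(1-a)|\le4\pi/5$. Put
\begin{equation}
\mathcal E_0=\big(|1-a|+|1+b|\big)\log\frac1{|1-a|}.
\end{equation}
The complete elliptic integral obeys $K(1-p)=\frac12\log(16/p)+O(p\log p)$ in closed sectors of the slit plane. With $p=(1-a)/(1-b)$ this gives
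\begin{equation}\label{A1}
\A\Big[\frac1s\Big]=\frac{2K(1-p)}{\pi\sqrt{1-b}}=\frac1{\pi\sqrt2}\log\frac{32}{1-a}+O(\mathcal E_0).
\end{equation}

For $x$ on the segment $[b,a]$, the angle between $1-a$ and $a-x$ stays away from $\pi$. Hence $|1-x|\ge c\,(|1-a|+|a-x|)$, and so $\A|s|^{-1}=O(\log(1/|1-a|))$. If $f'=O(1/|s|)$, then $\p_a\A f$ and $\p_b\A f$ obey the same bound. Moving first $b$ to $-1$ and then $a$ radially to $1$, we obtain
\begin{equation}\label{A2}
\A f=\A_0f+O(\mathcal E_0).
\end{equation}

For admissible $w$, \eqref{A2} applies to $f=(1+x)w-2/s$ and to $f=(1-x)w$. Combining it with \eqref{A1} gives
\begin{equation}
\begin{aligned}
\frac\pi{\sqrt2}\,\A[(1+x)w]&=\log\frac{32}{1-a}+\beta[w]+O(\mathcal E_0),\\
\A[(1-x)w]&=\A_0[(1-x)w]+O(\mathcal E_0).
\end{aligned}
\end{equation}

For the $i$-th term of \eqref{W} we use these formulas with endpoints $q_ia$ and $q_ib$. We have $1-q_ia=\frac{t+\sigma_i}{2n}(1+O(1/n))$, and $|t+\sigma_i|$ is comparable to $|t|$. Replacing the remaining factors $q_i$ by $1$ costs $O(\log n/n)$. Summing over $i$ proves \eqref{est}.

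\section{Analytic continuation}
\label{app:cont}

We prove the statement that follows \eqref{D}. Let $\ell=\theta\log n/n$ and $r=|1-\zeta|$. For $\zeta\in\mathcal D$ consider the polydisc
\begin{equation}
\mathcal P_\zeta=\{(4R,S):\ |4R-z-\ell/2|\le\epsilon_1r,\quad |S-\ell/4|\le\epsilon_1r\}.
\end{equation}
Solutions of \eqref{ends} are fixed points of the map
\begin{equation}
\Phi(4R,S)=\big(z+2\A[(x-S)W],\ \A W\big).
\end{equation}
The averages are even in $\sqrt R$, so we may take ${\rm Re}\sqrt R\ge0$. We claim that $\Phi$ is holomorphic on $\mathcal P_\zeta$ and that
\begin{equation}\label{small}
\big|\Phi-(z+\ell/2,\ \ell/4)\big|\le C'\,\frac{\log(nr)}n ,
\end{equation}
with $C'$ independent of $L\ge3$.

First let $r\le r_1$, where $r_1$ is small compared with $r_0$. On $\mathcal P_\zeta$ the terms of first order in $\ell$ cancel in $a=S+2\sqrt R$. This leaves
\begin{equation}
\frac tn=1-\zeta+O\big(r^2+\epsilon_1r+|\ell|r+|\ell|^2\big),\qquad 1+b=O(r+|\ell|).
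\end{equation}
Since $r\ge L/n$, we have $|\ell|^2=o(r)$. For small $r_1$ and $\epsilon_1$ it follows that $|t-\omega|\le|\omega|/10$, and hence that $|\arg t|<3\pi/4$. So \eqref{est} applies. Here $I(t)=\theta\log n+O(\log nr)$ and $\mathcal E=O(r\log n+1)=O(\log nr)$, which gives \eqref{small}.

Now let $r\ge r_1$. For small $\delta_1$ the segments $[-\sqrt\zeta,\sqrt\zeta]$ lie in a compact subset of the slit disc. After decreasing $\epsilon_1$, the same holds for the segments $[q_ib,q_ia]$. The averages are then $O(1/n)$. Since $\ell=O(\log(nr)/n)$ in this range, \eqref{small} follows again.

Thus $\Phi$ maps $\mathcal P_\zeta$ into a concentric polydisc whose radius is reduced by a factor at most $C'\log L/(\epsilon_1L)$. For large $L$, Cauchy's estimates make $\Phi$ a contraction on the smaller polydisc. It therefore has a unique fixed point in $\mathcal P_\zeta$. By uniqueness and the implicit function theorem, this point is holomorphic in $\zeta\in\mathcal D$. Near $\zeta=0$ it is obtained by iterating \eqref{ends} from the Gaussian solution, so it is the power series solution.

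It remains to check the denominators in section~\ref{sec:sol}. For $r\le r_1$, \eqref{momest} and $|I_1|=O(1/L)$ show that $M_1$ and $J_1$ are within $\frac12$ of $1$. For $r\ge r_1$ all moments equal $\delta_{k1}+O(1/n)$. The average $\A[(x-S)W]$ vanishes at $R=0$, so $R/T$ is holomorphic. By \eqref{ends} and the maximum principle, $R/T=1+O(\log n/n)$. In particular $d$ vanishes only at $\zeta=0$.

The expressions of section~\ref{sec:sol} are symmetric under $a\leftrightarrow b$, so they are single valued and continue the power series to all of $\mathcal D$. The bounds on the moments give $\log(R/T)=O(1)$ and $\F_g=O(n^{3g-3})$ for $g\ge1$ on $\p\mathcal D$.

\end{document}
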